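\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{hyp}[thm]{Hypotheses}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scO}{\mathscr{O}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Bath--Dakin theorem]{A short proof of the Bath--Dakin theorem on parametrically prime divisors}
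\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bath and Dakin computed the Hodge filtration on $\scO_X(*f)$, and showed that it lies in the order filtration, when $f$ is Euler homogeneous, parametrically prime, and has all its Bernstein-Sato roots in $(-2,0)$. We give a short proof of both statements, starting from Saito's definition of the Hodge filtration. The Gr\"obner basis arguments of the original proof are replaced by one observation: for parametrically prime $f$, an element of $\scD_X[s]f^{s-1}$ of degree $k$ in $s$ comes from an operator of total order $k$. Euler homogeneity is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a reduced effective divisor $D$ in an $n$-dimensional complex manifold $X$, and write $j:U\to X$ for the inclusion of its complement. The $\scD_X$-module $\scO_X(*D)$ underlies Saito's mixed Hodge module $j_*\bQ_U^H[n]$ \cite{Sai90}, and so has a Hodge filtration $F^H_\bullet\scO_X(*D)$. Our subject is its relation to the much more elementary \emph{order filtration}
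\[
F_k^{\ord}\scO_X(*D):=F_k\scD_X\cdot\scO_X(D),
\]
where $F_k\scD_X$ consists of the operators of order at most $k$. If $f$ is any local equation of $D$, this is $F_k\scD_X\cdot f^{-1}$.

The Hodge filtration can be described through a log resolution \cite{MP19} or through the Kashiwara-Malgrange $V$-filtration \cite{MP20,DY25}, and the second description is the basis of the algorithms in \cite{Bla22,LP26}. Casta\~no Dom\'inguez, Narv\'aez Macarro and Sevenheck \cite{CNS22} used the $V$-filtration to compare the Hodge and order filtrations of strongly Koszul free divisors. Bath and Dakin \cite{BD24} extended this comparison to a far larger class of divisors, and found a closed formula for every step of the Hodge filtration.

\vspace{5mm}

We need some notation to state their results. Let $f\in\scO_{X,\fx}$ be a reduced germ. The \emph{total order filtration} $F_\bullet^\sharp\scD_{X,\fx}[s]$ gives weight one to $s$ and to vector fields, and weight zero to functions. The \emph{Bernstein-Sato polynomial} $b_f(s)=\prod_\lambda(s-\lambda)^{\ell_\lambda}$ is the monic polynomial of least degree with $b_f(s)f^s\in\scD_{X,\fx}[s]f^{s+1}$. Its set of roots is denoted by $Z(b_f)$.

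\begin{hyp}\label{hyp}
The conditions on $f\in\scO_{X,\fx}$ that we consider are:
\begin{enumerate}[label=\alph*)]
\item $f$ is \emph{parametrically prime}: the ideal of symbols $\gr^\sharp(\ann_{\scD_{X,\fx}[s]}f^{s-1})$ is prime;
\item $Z(b_f)\subseteq(-2,0)$.
\end{enumerate}
\end{hyp}

Under b), and following Definitions 3.14 and 3.18 \cite{BD24}, put
\begin{gather*}
\beta_f(s)=\prod_{\lambda\in Z(b_f)\cap(-1,0)}(s+\lambda+1)^{\ell_\lambda},
\qquad
\beta'_f(s)=\prod_{\lambda\in Z(b_f)\cap(-2,-1]}(s+\lambda+1)^{\ell_\lambda},\\
\Gamma_f=\scD_{X,\fx}[s]\,f+\scD_{X,\fx}[s]\,\beta_f(-s)+\ann_{\scD_{X,\fx}[s]}f^{s-1}.
\end{gather*}

\begin{thm}\label{thm-formula}
If $f\in\scO_{X,\fx}$ satisfies Hypotheses \ref{hyp}, then for all $k\geq0$
\[
F_k^H\scO_{X,\fx}(*f)=\bigl\{P(0)\cdot f^{-1}\;\big|\;P(s)\in\Gamma_f\cap F_k^\sharp\scD_{X,\fx}[s]\bigr\}.
\]
Furthermore, $P(s)\in\Gamma_f$ if and only if $P(s)\beta_f'(-s)f^{s-1}\in\scD_{X,\fx}[s]f^s$.
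\end{thm}

Recall that $f$ is \emph{Euler homogeneous} if $Ef=f$ for some vector field $E$. The divisor $D$ is \emph{strongly Euler homogeneous} at $\fx$ if some local equation admits such an $E$ vanishing at $\fx$.

\begin{thm}\label{thm-order}
Suppose that at each $\fx\in D$ there is a local equation $f$ of $D$ with $Z(b_f)\subseteq(-2,0)$ for which one of the following holds:
\begin{enumerate}[label=\roman*)]
\item $f$ is parametrically prime;
\item $D$ is strongly Euler homogeneous at $\fx$, and $\gr^{\ord}(\ann_{\scD_{X,\fx}}f^{s-1})$ is prime.
\end{enumerate}
Then $F_k^H\scO_X(*D)\subseteq F_k^{\ord}\scO_X(*D)$ for all $k\geq0$.
\end{thm}

\noindent These are the main results of \cite{BD24}, Theorems 1.6 and 1.5 there. The one difference is that \cite{BD24} also asks for Euler homogeneity in Theorem \ref{thm-formula} and in case i) of Theorem \ref{thm-order}.

\vspace{5mm}

The core of the proof in \cite{BD24}, which is modelled on \cite{CNS22}, is a compatibility between two auxiliary filtrations on the graph embedding of $\scO_X(*f)$ (Proposition 4.21 \cite{BD24}). To reach it, one presents that module over $\scD_{X\times\bC}$ by means of an Euler field, transfers primality from $\scD_X[s]$ to $\scD_X$ by a dimension count, constructs Gr\"obner type bases for two filtrations in succession, and applies a lemma of Saito on compatible filtrations. Dakin's extension to $\bQ$-divisors \cite{Dak24} takes the same route, and we know of no other proof.

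None of these steps occurs here. We work in $\scO_{X,\fx}(*f)[s]f^s$, filtered by the degree in $s$, and combine three facts.
\begin{enumerate}
\item $F_k^H$ is obtained by setting $s=0$ in the elements of $V^0$ of degree at most $k$ (Proposition \ref{prop-ev}).
\item Under b), $V^0=\Gamma_f\cdot f^{s-1}$ (Proposition \ref{prop-V}).
\item Under a), an element of $\scD_{X,\fx}[s]f^{s-1}$ of degree at most $k$ comes from an operator of total order at most $k$ (Lemma \ref{lem-key}).
\end{enumerate}

Facts (1) and (2) are known. They are forms of Theorem A$'$ \cite{MP20} and Proposition 3.3 \cite{CNS22}, both of which \cite{BD24} quotes. We include direct proofs, so that we rely only on the existence of $b_f$, the standard description of the graph embedding, and the defining properties of the Hodge and $V$-filtrations. That (1) can be deduced from Saito's definition is noted by Davis and Yang after Corollary 1.2 \cite{DY25}. Our proof of (2) is the usual argument for the uniqueness of the $V$-filtration \cite{Kas83}.

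The simplification comes from (3), whose proof takes one paragraph. It starts from the formula for the leading coefficient in $s$ of $P(s)f^s$. This formula is classical \cite{Kas76,Yan78}, and Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN02} combined it with an induction on the order to find generators of $\ann f^s$. We then multiply a symbol by a power of $f$ and cancel that power. This parallels the use of a power of $t$ in Proposition 4.22 \cite{BD24}, but for symbols the cancellation is immediate from primality.

\vspace{5mm}

Sections \ref{sec-ev} and \ref{sec-V} prove (1) and (2). Section \ref{sec-main} proves (3) and the two theorems. It ends with a converse, which is not needed for them: when $Z(b_f)\subseteq(-2,-1]$, the Hodge and order filtrations agree only if $f$ is parametrically prime.

\section{The Hodge filtration by evaluation}\label{sec-ev}

This section fixes notation, states the standard facts that we use, and proves (1). Hypotheses \ref{hyp} play no role yet.

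\begin{conv}
Both theorems concern stalks, and they are trivial off the divisor. So we fix $\fx\in D$, a local equation $f$, and coordinates $x_1,\dots,x_n$, and shrink $X$ around $\fx$ as needed. We write $\scO=\scO_{X,\fx}$, $\scD=\scD_{X,\fx}$, $f_i=\partial_i(f)$ and $df=(f_1,\dots,f_n)$.
\end{conv}

Consider the $\scD[s]$-module
\[
M=\scO(*f)[s]f^s,\qquad \partial_i\cdot gf^s=\bigl(\partial_i(g)+s\,gf_i/f\bigr)f^s .
\]
Let $M_{\leq k}$ be the set of $g(s)f^s$ with $\deg_sg\leq k$, and define $\ev:M\to\scO(*f)$ by $g(s)f^s\mapsto g(0)$. This map is $\scD$-linear with kernel $sM$, so
\begin{equation}\label{eq-ev}
\ev\bigl(P(s)f^{s-1}\bigr)=P(0)\cdot f^{-1}\qquad\text{for all }P(s)\in\scD[s].
\end{equation}

Let $\scB=\bigoplus_{i\geq0}\scO_X(*f)\partial_t^i\delta$ be the direct image of $\scO_X(*f)$ under the graph embedding $X\to X\times\bC_t$ of $f$. We identify its stalk at $(\fx,0)$ with $M$ through Malgrange's $\scD$-linear isomorphism (see Proposition 2.5 \cite{MP20})
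\begin{equation}\label{eq-Malgrange}
g\,\partial_t^i\delta\longmapsto(-1)^is(s-1)\cdots(s-i+1)\,gf^{s-i}.
\end{equation}
On $M$, the operator $-\partial_tt$ acts as $s$, and $t\cdot g(s)f^s=g(s+1)f^{s+1}$. By \eqref{eq-Malgrange}, degree in $\partial_t$ corresponds to degree in $s$, and the coefficient of $\partial_t^0\delta$ is computed by $\ev$.

The \emph{Kashiwara-Malgrange filtration} $V^\bullet\scB$ along $\{t=0\}$ \cite{Kas83,Mal83} is decreasing, exhaustive and discretely indexed by $\bQ$, with $\partial_tt-\gamma$ nilpotent on $\gr_V^\gamma$. We need only the stalks $V^m\subseteq M$ of its integer steps. By definition they satisfy:
\begin{enumerate}[label=(V\arabic*)]
\item $V^m$ is a finitely generated module over the ring $R$ generated by $\scD[s]$ and $\scO_{X\times\bC,(\fx,0)}$;
\item $tV^m\subseteq V^{m+1}$, with equality for $m\geq1$;
\item $V^m/V^{m+1}$ is killed by a nonzero polynomial in $s$ whose roots lie in $(-m-1,-m]$.
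\end{enumerate}

Finally, the Hodge filtration is determined by
\begin{equation}\label{eq-Saito}
\bigoplus_{i\geq0}F^H_{k-i}\scO_X(*f)\,\partial_t^i\delta
\;=\;F^H_{k+1}\scB\;=\;
\sum_{i\geq0}\partial_t^i\bigl(V^0\scB\cap\kappa_*\kappa^{-1}F^H_{k+1-i}\scB\bigr),
\end{equation}
where $\kappa$ is the inclusion of $\{t\neq0\}$, together with the fact that $F_k^H\scO_U$ is $\scO_U$ for $k\geq0$ and zero for $k<0$. The first equality in \eqref{eq-Saito} is the definition of the filtered direct image under a closed embedding. The second is Saito's construction of the filtration on $j_*$, see (3.2.3.2) \cite{Sai88} and Section 2.8 \cite{Sai90}.

\begin{prop}[Compare Theorem A$'$ \cite{MP20}, Theorem 1.1 \cite{BD24}]\label{prop-ev}
For all $k\geq0$,
\[
F_k^H\scO(*f)=\ev(V^0\cap M_{\leq k}).
\]
\end{prop}

\begin{proof}
A section $\sum g_i\partial_t^i\delta$ of $\scB$ lies in $\kappa_*\kappa^{-1}F^H_{k+1}\scB$ exactly when the $g_i$ with $i>k$ vanish on $U$, that is, when they are zero. So the summand $i=0$ on the right of \eqref{eq-Saito} has stalk $V^0\cap M_{\leq k}$. The other summands are killed by $\ev$. Now apply $\ev$ to both ends of \eqref{eq-Saito}.
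\end{proof}

\section{Roots of the Bernstein-Sato polynomial}\label{sec-V}

In this section we assume only that $Z(b_f)\subseteq(-2,0)$, and we compute $V^0$. Abbreviate $p=\beta_f(-s)$ and $q=\beta_f'(-s)$. Then $pq=\pm b_f(s-1)$, the roots of $p$ lie in $(0,1)$, and those of $q$ lie in $(-1,0]$.

For $i\in\bZ$ put $N^i=\scD[s]f^{s+i}$. These modules form a decreasing exhaustive filtration of $M$ with $tN^i=N^{i+1}$, and $b_f(s+i)$ kills $N^i/N^{i+1}$. Each $N^i$ is an $R$-module. Indeed, $t-f$ lowers the degree in $s$, so a germ $h(x,t)$ acts on $M_{\leq k}$ as its $k$-th Taylor polynomial in $t-f$, which lies in $\scO[t]$.

\begin{prop}[Compare Proposition 3.3 \cite{CNS22}, Propositions 3.19 and 3.20 \cite{BD24}]\label{prop-V}
If $Z(b_f)\subseteq(-2,0)$, then $V^0=N^0+pN^{-1}$. In particular $V^0\subseteq\scD[s]f^{s-1}$, and for $P\in\scD[s]$,
\begin{equation}\label{eq-Gamma}
Pf^{s-1}\in V^0\iff P\in\Gamma_f\iff qPf^{s-1}\in\scD[s]f^s.
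\end{equation}
\end{prop}

\begin{proof}
Put $L=N^0+pN^{-1}$. By exhaustiveness and (V1), there is an $m\geq0$ with $f^s\in V^{-m}$ and $V^1\subseteq N^{-m}$. Applying $t^m$ and using (V2) gives $N^m\subseteq V^0$ and $V^{m+1}\subseteq N^0\subseteq L$. So we have natural maps
\begin{equation}\label{eq-maps}
L/N^m\longrightarrow M/V^0\qquad\text{and}\qquad V^0/V^{m+1}\longrightarrow M/L,
\end{equation}
and $L=V^0$ will follow once we show that both are zero.

Call a $\bC[s]$-module \emph{positive} (resp.\ \emph{non-positive}) if each element is killed by a nonzero polynomial with all its roots in $(0,\infty)$ (resp.\ $(-\infty,0]$). Both properties are preserved by extensions and increasing unions. By B\'ezout's identity, a $\bC[s]$-linear map from a non-positive module to a positive one is zero. This applies to both maps in \eqref{eq-maps}:
\begin{itemize}
\item $V^0/V^{m+1}$ is non-positive and $M/V^0$ is positive, by (V3);
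\item $L/N^m$ is non-positive, as $q$ kills $L/N^0$ and $b_f(s+i)$ has negative roots for $i\geq0$;
\item $M/L$ is positive, as $p$ kills $N^{-1}/L$ and $b_f(s+i)$ has positive roots for $i\leq-2$.
\end{itemize}

Hence $V^0=L$. By its definition, $\Gamma_f$ is the preimage of $L$ under $P\mapsto Pf^{s-1}$, which gives the first equivalence in \eqref{eq-Gamma}. The second says that on $N^{-1}/N^0$ the image of $p$ is the kernel of $q$. This holds because $p$ and $q$ are coprime and $pq$ acts as zero.
\end{proof}

\section{Main Results}\label{sec-main}

So far we know that $F_k^H$ comes from the $P\in\Gamma_f$ for which $Pf^{s-1}$ has degree at most $k$. What remains is to bound the total order of $P$.

\subsection{Degree versus Total Order}

Write $\gr^\sharp\scD[s]=\scO[\xi,s]$, where $\xi=(\xi_1,\dots,\xi_n)$ are the symbols of the $\partial_i$, and let
\[
I=\gr^\sharp(\ann_{\scD[s]}f^{s-1})\subseteq\scO[\xi,s].
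\]
The nonzero homogeneous elements of $I$ of degree $m$ are the symbols of the operators of total order $m$ that kill $f^{s-1}$. In particular $f\notin I$. Also, $f\partial_i-(s-1)f_i$ kills $f^{s-1}$, so
\begin{equation}\label{eq-trivial}
f\xi_i\equiv sf_i\pmod I.
\end{equation}

The operators $s$ and $\partial_i$ send $M_{\leq d}$ to $M_{\leq d+1}$, and they multiply the top coefficient by $1$ and by $f_i/f$ respectively. So if $P$ has total order $m$ and symbol $\sigma(\xi,s)$, then
\begin{equation}\label{eq-lead}
Pf^{s-1}\in\sigma(df/f,1)\,s^mf^{s-1}+M_{\leq m-1}.
\end{equation}

\begin{lem}\label{lem-key}
If $f$ is parametrically prime, then for all $k\in\bZ$,
\begin{equation}\label{eq-key}
\scD[s]f^{s-1}\cap M_{\leq k}=F_k^\sharp\scD[s]\cdot f^{s-1}.
\end{equation}
\end{lem}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{eq-lead}. Take $u\neq0$ in the left side, and write $u=Pf^{s-1}$ with the total order $m$ of $P$ as small as possible. Let $\sigma$ be the symbol of $P$, and suppose that $m>k$. Then $\sigma(df/f,1)=0$ by \eqref{eq-lead}, so $\sigma(df,f)=0$ by homogeneity. By \eqref{eq-trivial},
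\[
f^m\sigma(\xi,s)=\sigma(f\xi,fs)\equiv\sigma(s\,df,sf)=s^m\sigma(df,f)=0\pmod I.
\]
As $I$ is prime and $f\notin I$, we get $\sigma\in I$. Thus some $Q$ of total order $m$ and symbol $\sigma$ kills $f^{s-1}$. Then $u=(P-Q)f^{s-1}$, which contradicts the minimality of $m$.
\end{proof}

\subsection{The Closed Formula}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
By Proposition \ref{prop-V}, $V^0\subseteq\scD[s]f^{s-1}$. So Lemma \ref{lem-key} and \eqref{eq-Gamma} give
\[
V^0\cap M_{\leq k}=V^0\cap\bigl(F_k^\sharp\scD[s]\cdot f^{s-1}\bigr)=\bigl(\Gamma_f\cap F_k^\sharp\scD[s]\bigr)\cdot f^{s-1}.
\]
Applying $\ev$ yields the formula, by Proposition \ref{prop-ev} and \eqref{eq-ev}. The description of $\Gamma_f$ by a functional equation is part of \eqref{eq-Gamma}.
\end{proof}

\subsection{Containment in the Order Filtration}

\begin{proof}[Proof of Theorem \ref{thm-order}]
We check the containment at $\fx\in D$. In case i) it follows from Theorem \ref{thm-formula}, because $P(0)\in F_k\scD$ whenever $P(s)\in F_k^\sharp\scD[s]$.

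It remains to see that ii) implies i). Write $f=uh$, where $u$ is a unit and $E'h=h$ for a vector field $E'$ vanishing at $\fx$. Then $E'f=vf$, where $v=1+E'(u)/u$ is a unit. So $E=v^{-1}E'$ satisfies $Ef=f$. It follows that $s^if^{s-1}=(E+1)^if^{s-1}$ for all $i\geq0$, and therefore
\[
F_k\scD\cdot f^{s-1}=F_k^\sharp\scD[s]\cdot f^{s-1}\qquad\text{for all }k.
\]
Passing to associated graded modules shows that the natural ring homomorphism
\[
\scO[\xi]/\gr^{\ord}(\ann_\scD f^{s-1})\longrightarrow\scO[\xi,s]/I
\]
is bijective. Its source is a domain by assumption, so $I$ is prime.
\end{proof}

\begin{rem}
Theorems 1.2 and 1.3 \cite{BD24}, which assume only $Z(b_f)\subseteq(-2,0)$, also follow. First, \eqref{eq-key} holds for $k=0$ and every $f$: if $P(s)f^{s-1}=gf^{s-1}$ with $g\in\scO(*f)$, then setting $s=1$ gives $g=P(1)\cdot1\in\scO$. So the proof of Theorem \ref{thm-formula} gives $F_0^H\scO(*f)=(\Gamma_f\cap\scO)f^{-1}$. Second, let $r=\deg\beta_f$. Then $pf^{s-1}\in V^0\cap M_{\leq r}$ and $p(0)\neq0$, so $f^{-1}\in F_r^H\scO(*f)$. Hence $F^{\ord}_{k-r}\scO(*f)\subseteq F_k^H\scO(*f)$ for all $k$.
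\end{rem}

\subsection{A Converse in a Special Case}

When $\beta_f=1$, the argument can be reversed. For Euler homogeneous $f$, the ``if'' direction below is Corollary 4.25 \cite{BD24}.

\begin{cor}
Suppose that $Z(b_f)\subseteq(-2,-1]$. Then $F_k^H\scO(*f)=F_k^{\ord}\scO(*f)$ for all $k\geq0$ if and only if $f$ is parametrically prime.
\end{cor}

\begin{proof}
Here $p=1$, so $\Gamma_f=\scD[s]$ and $V^0=\scD[s]f^{s-1}$. Theorem \ref{thm-formula} gives the ``if'' direction.

Conversely, suppose that the filtrations agree. We prove \eqref{eq-key} by induction on $k$, both sides being zero for $k<0$. Let $u\in V^0\cap M_{\leq k}$. By Proposition \ref{prop-ev} and our assumption, $\ev(u)=P\cdot f^{-1}$ for some $P\in F_k\scD$. So $u-Pf^{s-1}=sw$ with $w\in M_{\leq k-1}$. Now $sw\in V^0$, and $s$ is injective on $M/V^0$ by (V3), so $w\in V^0$. By induction $w\in F_{k-1}^\sharp\scD[s]\cdot f^{s-1}$, and hence $u\in F_k^\sharp\scD[s]\cdot f^{s-1}$.

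Let $K$ be the kernel of the graded ring homomorphism $\scO[\xi,s]\to\scO(*f)[s]$ given by $\sigma\mapsto\sigma(s\,df/f,s)$. It is a homogeneous prime ideal, and $I\subseteq K$ by \eqref{eq-lead}. Let $\sigma\in K$ be nonzero and homogeneous of degree $m$, and let $P$ have symbol $\sigma$. By \eqref{eq-lead} and \eqref{eq-key}, $Pf^{s-1}=P'f^{s-1}$ for some $P'\in F_{m-1}^\sharp\scD[s]$. Then $P-P'$ kills $f^{s-1}$ and has symbol $\sigma$. So $I=K$ is prime.
\end{proof}

\end{document}
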